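\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\eps{\varepsilon}
\newcommand{\opt}{\textsc{Optimal}}
\newcommand{\rightm}{\textsc{AlmostRightmost}}
\newcommand{\rand}{\textsc{Random}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{Short Proofs of Strategyproofness for Facility Location in Perturbation Stable Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
In a $k$-Facility Location game on the line, a mechanism places $k$ facilities according to the reports of $n$ agents, each of whom wants a facility nearby. Fotakis and Patsilinakos gave three strategyproof mechanisms for perturbation stable instances: an optimal one for $(2+\sqrt3)$-stable instances without singleton clusters, and a deterministic $(n-2)/2$-approximate one and a randomized $2$-approximate one for $5$-stable instances. We give short, self-contained proofs of all three guarantees, with the same constants. The main tool is an inequality between the numbers of agents that cross each gap of the line in two clusterings. We also correct the statements. The mechanisms first test whether the clusters are well separated, and, contrary to a lemma in the original analysis, a stable instance can fail this test and receive no facilities. Our proofs cover every stable instance that passes. For the optimal mechanism we prove more: the separation test can be deleted, and the guarantee then holds for all $(2+\sqrt3)$-stable instances without singleton clusters.
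\end{abstract}

\section{Introduction}

In a \emph{$k$-Facility Location game}, $n$ agents report points of the real line and a mechanism opens $k\ge2$ facilities. The cost of an agent is the distance from her true location to the nearest facility, and the \emph{social cost} is the sum of these costs. There are no payments. The mechanism should be \emph{strategyproof}, meaning that lying never lowers an agent's cost, and its social cost should be close to the optimum~\cite{PT09}. These goals conflict: for $k\ge3$, every deterministic anonymous strategyproof mechanism has an unbounded approximation ratio~\cite{FT14}.

\smallskip\noindent{\bf Mechanisms for Stable Instances.}
Fotakis and Patsilinakos~\cite{FP21} proposed to avoid this obstacle by assuming that the true instance is \emph{$\gamma$-stable}. This means that its optimal clustering survives when the gaps between consecutive agents shrink by factors of at most $\gamma$. Their mechanisms compute an optimal clustering of the reports, and refuse to open any facility unless the clusters are far apart compared with their diameters. Otherwise, each cluster receives one facility. \opt\ puts it at the median (and also refuses singleton clusters), \rightm\ at the second agent from the right, and \rand\ at a random agent.

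The main result of~\cite{FP21} (Theorems~1, 2 and~4 there) is that \opt\ is strategyproof for $\gamma=2+\sqrt3$, and that the other two mechanisms are strategyproof for $\gamma=5$, with ratios $(n-2)/2$ and $2$. The proof uses center proximity, a cluster-separation lemma, two lemmas on agents who become singleton clusters, and a case analysis of the new clustering for each mechanism.

\smallskip\noindent{\bf Contributions and Techniques.}
We prove the three guarantees directly from the definition of stability. On the line, the cost of a clustering is the sum of the gaps, each weighted by the number of agents who cross it. Stability then says that any rival clustering loses at least $\gamma$ times as much on the gaps where it is worse as it gains on the gaps where it is better (Lemma~\ref{l:loss}).

For \opt\ (Section~\ref{s:optimal}), we deduce that a solution with a wrong cluster served from a point $f$ exceeds the optimum by at least the distance from $f$ to the optimal facilities. A false report served from $f$ can make up for at most this distance, and the theorem follows. The argument uses no separation test. For the other two mechanisms (Sections~\ref{s:rightmost} and~\ref{s:random}), we observe that one agent changes the cost of merging two clusters by a factor of at most~$2$. A lie removes one location and adds one, and $2\cdot2<5$, so an accepted lie cannot split any cluster. This one exchange argument treats singleton and other deviations together.

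The statements in~\cite{FP21} need one correction. They rely on the claim that every stable instance passes the separation test \cite[Lemma~1]{FP21}. This is true for the metric stability of~\cite{AMM17}, but false for the definition used in~\cite{FP21}, however large $\gamma$ is (Section~\ref{s:example}). On a refused instance no facility is opened, so no guarantee is possible. We prove the guarantees for \emph{all} the remaining stable instances and all deviations. For \opt, deleting the separation test recovers the statement of~\cite{FP21} for every $(2+\sqrt3)$-stable instance without singleton clusters. For the other two mechanisms, we show that no change of the test can recover the unrestricted statement. The separate impossibility theorem of~\cite{FP21} for $\gamma<\sqrt2$ is not treated here.

\subsection{Other Related Work}

Perturbation stability is due to Bilu and Linial~\cite{BL10}. Awasthi, Blum and Sheffet~\cite{ABS12} applied it to center-based clustering and introduced center proximity, which was studied further in~\cite{AMM17,ACM20}. For unrestricted instances, randomized strategyproof mechanisms with a constant ratio were recently found for $k=3$~\cite{AMS26,Jia26}; their extensions to $k\ge4$ are manipulable. We know of no proof of the results of~\cite{FP21} other than the original one.

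Several of our ingredients are known. The mechanisms come from~\cite{FP21}, as does the idea of shrinking selected gaps to compare a merge with a split. The gap formula for the cost and the factor $2$ for a random representative are standard (see e.g., \cite{Jia26}). Lemma~\ref{l:reach} is the part of the center proximity argument of~\cite{ABS12,AMM17} that remains valid here. Lemma~\ref{l:merge}(a) is the Monge property of one-dimensional clustering (see e.g., \cite{GLM17}). The fact that well-separated sets are nested is familiar from hierarchical clustering (cf.~\cite{BBV08}), and a form of it appears in~\cite{FP21}.

\section{Notation and Basic Facts}

\noindent\textbf{Instances and Mechanisms.}
An \emph{instance} $\vec x$ consists of $n\ge k+1$ locations $x_1\le\dots\le x_n$. If agent $i$ alone reports a false location $y$, the \emph{declared} instance is $\vec y=(\vec x_{-i},y)$. We write $d(\cdot,\cdot)$ for the distance between points or sets, and $z^+=\max\{z,0\}$. A mechanism either \emph{accepts} an instance and opens $k$ facilities, or \emph{refuses} it. As in~\cite{FP21}, a report that causes a refusal is never profitable. So a mechanism is \emph{strategyproof on} an accepted instance $\vec x$ if no agent can lower her (expected) cost by a report for which $\vec y$ is accepted.

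\smallskip\noindent\textbf{Groups and Medians.}
A \emph{group} $B$ is a nonempty multiset of locations. Its diameter is $D(B)$, and $B+p$ is $B$ with an extra agent at $p$. For a point or a set of points $F$, let $\cost(B,F)=\sum_{p\in B}d(p,F)$, and let $\cost(B)=\min_z\cost(B,z)$. The minimizers form the interval $\med(B)$ of \emph{medians}, whose endpoints are the \emph{left} and the \emph{right} median. Outside this interval, the slope of $\cost(B,\cdot)$ is at least $1$ in absolute value. Hence
\begin{align}
\cost(B,z)&\ge\cost(B)+d(z,\med(B)), \label{eq:slope}\\
\cost(B+p)&=\cost(B)+d(p,\med(B)). \label{eq:insert}
\end{align}
For \eqref{eq:insert}, note that by \eqref{eq:slope}, the median nearest to $p$ minimizes $\cost(B,z)+d(p,z)$.

We also use the \emph{order statistic rule}~\cite{Mou80}: a member of a group cannot bring its $j$-th smallest location closer to herself by misreporting. Indeed, if she is on one side of that location, it can only stay or move to the other side.

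\smallskip\noindent\textbf{Clusterings.}
A \emph{clustering} $P$ partitions an instance into groups of consecutive agents, called \emph{clusters}, and $\cost(P)=\sum_{B\in P}\cost(B)$. An \emph{optimal clustering} is a cheapest one with $k$ clusters; ties are broken arbitrarily. Since nearest facilities partition the line into intervals, its cost is the optimal social cost. Thus no partition into at most $k$ groups, consecutive or not, is cheaper. Moreover, if we open any median of each optimal cluster, the facility of each agent's cluster is a nearest one for her.

A clustering is \emph{$\beta$-separated} if each cluster $B$ is at distance greater than $\beta D(B)$ from all other agents. We say \emph{separated} for $\beta=1$. This is the test used in~\cite{FP21}.

\section{Stability on the Line: Gaps and Loads}

Let $g_t=x_{t+1}-x_t$ be the $t$-th \emph{gap}, for $1\le t<n$.

\begin{definition}[\cite{FP21}]\label{def:stable}
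A $\gamma$-perturbation of $\vec x$ replaces each gap $g_t$ by a length in $[g_t/\gamma,g_t]$. The instance $\vec x$ is $\gamma$-stable if one clustering $C$ is the unique optimal clustering of $\vec x$ and of all its $\gamma$-perturbations.
\end{definition}

In Sections~3 to~\ref{s:random}, $\vec x$ is $\gamma$-stable and $C$ is its optimal clustering. We write $(a,b]$ for the cluster $\{x_{a+1},\dots,x_b\}$ and call the integers $a$ and $b$ \emph{cuts}. In particular, $0$ and $n$ are cuts of every clustering. With $\mu=(a+b)/2$, the medians of $(a,b]$ form the interval $[x_{\lceil\mu\rceil},x_{\lfloor\mu\rfloor+1}]$. If the cluster is served from a median, a gap $t$ inside it is crossed by $\min\{t-a,b-t\}$ agents. Therefore
\begin{equation}\label{eq:load}
\cost(P)=\sum_t g_t\,w_P(t),\qquad\text{where}\quad w_P(t)=\min\{|t-s| : s\text{ is a cut of }P\}.
\end{equation}
We call $w_P(t)$ the \emph{load} of gap $t$. The \emph{loss}, the \emph{gain} and the \emph{excess} of $P$ are
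\[
L(P)=\sum_t g_t\,(w_P(t)-w_C(t))^+,\qquad G(P)=\sum_t g_t\,(w_C(t)-w_P(t))^+,\qquad e(P)=L(P)-G(P),
\]
so that $e(P)=\cost(P)-\cost(C)$.

\begin{lemma}\label{l:loss}
Every clustering $P$ with at most $k$ clusters has $L(P)\ge\gamma\,G(P)$. Hence $e(P)\ge(\gamma-1)G(P)$ and $e(P)\ge(1-1/\gamma)L(P)$.
\end{lemma}

\begin{proof}
Divide by $\gamma$ the gaps with $w_P(t)>w_C(t)$. The cost of $P$ now exceeds that of $C$ by $L(P)/\gamma-G(P)$, and $C$ is still optimal.
\qed\end{proof}

For a cluster $K=(u,v]$ of $C$ and $\nu=(u+v)/2$, let
\[
\ell(K)=\sum_{u<t\le\nu}g_t\qquad\text{and}\qquad r(K)=\sum_{\nu\le t<v}g_t .
\]
These are the distances from the leftmost agent to the right median, and from the left median to the rightmost agent. So $D(K)\le\ell(K)+r(K)$. A cut at $u+1$ lowers the load of every gap in the first sum, and a cut at $v-1$ does the same for the second. Thus
\begin{equation}\label{eq:end}
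\text{a cut of $P$ at $u+1$ (resp.\ $v-1$) makes the gaps of $K$ contribute at least $\ell(K)$ (resp.\ $r(K)$) to $G(P)$.}
\end{equation}

\begin{lemma}\label{l:reach}
Let $K'$ and $K$ be consecutive clusters of $C$, with $K'$ on the left and a gap $g$ between them, and let $\Delta=r(K')+g+\ell(K)$. Then $r(K')$ and $\ell(K)$ are at most $\Delta/(\gamma+1)$, and also at most $g/(\gamma-1)$.
\end{lemma}

\begin{proof}
Divide by $\gamma$ all gaps to the left of $K$. Since $C$ stays optimal, the leftmost agent of $K$ is at least as close to the right median of $K$ as to the left median of $K'$. That is, $\ell(K)\le(\Delta-\ell(K))/\gamma$. The bound on $r(K')$ is symmetric. Finally, $g=\Delta-r(K')-\ell(K)\ge(\gamma-1)\max\{r(K'),\ell(K)\}$.
\qed\end{proof}

\section{The Optimal Mechanism on $(2+\sqrt3)$-Stable Instances}
\label{s:optimal}

\opt\ computes an optimal clustering and refuses if it has a singleton cluster or is not separated. Otherwise it opens the left median of each cluster, which minimizes the social cost. Its strategyproofness rests on the following lower bound on the price of a wrong cluster.

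\begin{lemma}\label{l:sharp}
Let $\gamma\ge2+\sqrt3$, and let $\vec c$ consist of one median of each cluster of $C$. Let $P$ be a clustering with $k$ clusters, and let $f$ be a median of a cluster $B\in P$ that is not a cluster of $C$. Then $e(P)\ge d(f,\vec c)$.
\end{lemma}

\begin{proof}
Let $B=(a,b]$ and $\mu=(a+b)/2$. Choose $K=(u,v]\in C$ with $u\le\mu\le v$, and let $\nu=(u+v)/2$. By reflection, assume $\mu\le\nu$. Both $f$ and all medians of $K$ lie in $[x_{\lceil\mu\rceil},x_{\lfloor\nu\rfloor+1}]$, so
\[
d(f,\vec c)\le W:=\sum_{\mu\le t\le\nu}g_t .
\]

\noindent\textbf{Case 1: $a<u$.}
Let $K'$ be the cluster of $C$ that ends at $u$. We have $L(P)\ge(u-a)g_u$, and Lemma~\ref{l:reach} gives $r(K'),\ell(K)\le g_u/2$. If $\mu>u$, then $W\le\ell(K)\le L(P)/2$. If $\mu=u$, then $f$ lies in the gap between $K'$ and $K$, so
\[
2\,d(f,\vec c)\le r(K')+g_u+\ell(K).
\]
When $u-a\ge2$, this is at most $2g_u\le L(P)$. When $u-a=1$, $P$ has cuts at $u-1$ and $u+1$, so it is at most $L(P)+G(P)$ by \eqref{eq:end}. In all cases $d(f,\vec c)\le(L(P)+G(P))/2\le e(P)$, because $L(P)\ge3G(P)$.

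\smallskip\noindent\textbf{Case 2: $a\ge u$.}
Since $a+b\le u+v$ and $B\ne K$, we have $u<b<v$. If $b=u+1$, then $W=\ell(K)\le G(P)\le e(P)$ by \eqref{eq:end}. Otherwise, let $P^-$ and $P^+$ be $P$ with the cut $b$ moved to $b-1$ and to $b+1$, respectively. For $\mu\le t\le\nu$ we have $u<b-1<2t-u$, so $|t-(b-1)|<t-u=w_C(t)$. Hence $G(P^-)\ge W$.

For $t\ne b$, the distance $|t-b|$ is the average of $|t-(b-1)|$ and $|t-(b+1)|$. Taking the minimum with the distance to the other cuts is a concave operation, so $w_{P^-}(t)+w_{P^+}(t)\le2w_P(t)$. At $t=b$, the left side is at most $2$. Thus $e(P^-)+e(P^+)\le2e(P)+2g_b$. Now $e(P^+)\ge0$, and $g_b\le G(P)$ since $b$ is a cut of $P$ but not of $C$. Applying Lemma~\ref{l:loss} to $P^-$ and to $P$,
\[
(\gamma-1)W\le e(P^-)\le2e(P)+2G(P)\le\frac{2\gamma}{\gamma-1}\,e(P).
\]
As $(\gamma-1)^2\ge2\gamma$ for $\gamma\ge2+\sqrt3$, we get $W\le e(P)$.
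\qed\end{proof}

\begin{theorem}\label{thm:optimal}
Let $\vec x$ be $(2+\sqrt3)$-stable, and let $\vec c$ be the left medians of $C$. Suppose that agent $i$ reports $y$, and let $F$ be the left medians of an optimal clustering of $\vec y$ in which she is not a singleton. Then $d(x_i,F)\ge d(x_i,\vec c)$.

Hence \opt\ is strategyproof and optimal on every $(2+\sqrt3)$-stable instance that it accepts. With its separation test deleted, it is strategyproof and optimal on every $(2+\sqrt3)$-stable instance without singleton clusters.
\end{theorem}

\begin{proof}
Suppose that $d(x_i,F)<d(x_i,\vec c)$. Then $\vec x$ has more than $k$ distinct locations, so $\vec y$ has at least $k$, and by optimality the facilities in $F$ are distinct. Let $f\in F$ be the facility of the cluster of $y$. Remove $y$ from this cluster, and add $x_i$ to the cluster of a facility nearest to $x_i$. No cluster becomes empty and every agent uses a nearest facility, so we obtain a clustering $P$ of $\vec x$ with $k$ clusters. Let $B\in P$ be the cluster served by $f$.

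Assume first that $B$ is not a cluster of $C$. Let $f'$ be its median nearest to $f$. By \eqref{eq:slope} and Lemma~\ref{l:sharp},
\[
\cost(\vec x,F)\ge\cost(P)+d(f,f')\ge\cost(C)+d(f',\vec c)+d(f,f')\ge\cost(C)+d(f,\vec c).
\]
But $F$ is optimal for $\vec y$ and the lie is profitable, which gives the opposite inequality:
\begin{align*}
\cost(\vec x,F)&=\cost(\vec y,F)-d(y,f)+d(x_i,F)\\
&<\cost(\vec y,\vec c)-d(y,f)+d(x_i,\vec c)\\
&=\cost(C)+d(y,\vec c)-d(y,f)\ \le\ \cost(C)+d(f,\vec c).
\end{align*}

So $B$ is a cluster of $C$. If $x_i$ was added to $B$, then her nearest facility $f$ is the left median of $B$ with $x_i$ replaced by $y$, and her profit contradicts the order statistic rule. Otherwise, let $Z$ be the agents outside $B$, and let $F'$ and $\vec c\,'$ be the $k-1$ facilities of $F$ and of $\vec c$ that serve them. The set $F'$ is optimal for $Z$ without $x_i$, and $d(x_i,F')=d(x_i,F)<d(x_i,\vec c\,')$. Hence $\cost(Z,F')<\cost(Z,\vec c\,')$, contradicting the optimality of $C$.
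\qed\end{proof}

\section{The Deterministic Mechanism on $5$-Stable Instances}
\label{s:rightmost}

\rightm\ computes an optimal clustering and refuses if it is not separated. Otherwise it opens a facility at the second rightmost agent of each cluster, or at the only agent of a singleton. We first describe what an accepted lie can do to the clustering. This description also serves for \rand.

\subsection{Merging Costs and Accepted Deviations}

For a group $U$ to the left of a group $V$, the \emph{merging cost} is $m(U,V)=\cost(U\cup V)-\cost(U)-\cost(V)$. Let $m_p(U,V)$ be the same quantity with an extra agent at $p$, who before the merge belongs to whichever of $U$ and $V$ makes the total cost smaller. By \eqref{eq:insert},
\begin{equation}\label{eq:mp}
m_p(U,V)=m(U,V)+d(p,\med(U\cup V))-d(p,\med(U)\cup\med(V)).
\end{equation}

\begin{lemma}\label{l:merge}
\emph{(a)} We have $m(U,V)\ge d(U,V)$, and $m(U,V)$ does not decrease if $U$ is extended to the left or $V$ to the right.
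\emph{(b)} For every $p$, $m_p(U,V)\ge m(U,V)/2$.
\emph{(c)} If $d(U,V)\ge\max\{D(U),D(V)\}$, then for every $p$, $m_p(U,V)\le2m(U,V)$.
\end{lemma}

\begin{proof}
Write $m=m(U,V)$. (a) If $U=(a,s]$ and $V=(s,b]$, then $m=\sum_t g_t\,(\min\{t-a,b-t\}-|t-s|)^+$ by \eqref{eq:load}. This is at least $g_s$, and it is nondecreasing in $b$ and in $-a$.

(b) For every median $f$ of $U\cup V$, \eqref{eq:slope} gives $m\ge d(f,\med(U))+d(f,\med(V))$. So $f$ is within $m/2$ of $\med(U)\cup\med(V)$. Take $f$ nearest to $p$ and use \eqref{eq:mp}.

(c) By \eqref{eq:mp} and symmetry, it suffices to show that every $z\in\med(U)$ is within $m$ of $\med(U\cup V)$. Let $f$ be an agent at a median of $U\cup V$. If $f\in U$, then $d(z,f)\le D(U)\le d(U,V)\le m$. If $f\in V$, then $D(U)\le(|U|-1)\,d(f,U)$, and so
\[
d(z,f)\le D(U)+d(f,U)\le|U|\,d(f,U)\le\cost(U,f)-\cost(U)\le m. \tag*{$\square$}
\]
\end{proof}

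\smallskip\noindent\textbf{Setting.}
From here to the end of Section~\ref{s:random}, $\vec x$ is $5$-stable and $C$ is separated. Agent $i$ belongs to $K\in C$ and reports $y$. We assume $D:=D(K)>0$, since otherwise her truthful cost is zero. Let $A$ be $K$ without agent $i$. Let $Y$ be an optimal clustering of $\vec y$, and assume that it is separated. Note that every agent outside $K$ is farther than $D$ from $x_i$.

\begin{lemma}\label{l:nosplit}
Let $C'$ and $Y'$ be the clusterings of $\vec x_{-i}$ obtained by deleting agent $i$ from $C$ and $Y$. Every cluster of $C'$ is contained in a cluster of $Y'$. In particular, $Y'=C'$ unless $i$ is a singleton in $Y$.
\end{lemma}

\begin{proof}
Both clusterings are separated, $C'$ has $k$ clusters, and $Y'$ has $k$ clusters, or $k-1$ if $i$ is a singleton in $Y$. If a cluster of $C'$ meets a cluster of $Y'$, one contains the other. Otherwise each would include a pair of agents separated by the other, and so would have a larger diameter than the other.

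Suppose that some $Z\in C'$ is split, so that it contains two consecutive clusters $U,V$ of $Y'$. By counting cuts, some $E\in Y'$ contains two consecutive clusters $X_1,X_2$ of $C'$. Divide $Z$ into $Z_1,Z_2$ between $U$ and $V$, and divide $E$ into $E_1,E_2$ between $X_1$ and $X_2$.

In the true instance, let $P$ arise from $C$ by merging the clusters of $X_1$ and $X_2$ and splitting the cluster of $Z$ optimally in two. Then $L(P)$ is the cost of the merge and $G(P)$ is the saving from the split. The location $x_i$ takes part in at most one of the two operations. By Lemma~\ref{l:merge}(b,c), it can at most double the cost or halve the saving. So $L(P)\ge5G(P)$ implies $m(X_1,X_2)\ge\frac52\,m(Z_1,Z_2)$. By Lemma~\ref{l:merge}(a),
\[
m(E_1,E_2)\ge m(X_1,X_2)\ge\tfrac52\,m(Z_1,Z_2)\ge\tfrac52\,m(U,V)>2\,m(U,V).
\]

In the declared instance, modify $Y$ by splitting the cluster of $E$ into $E_1,E_2$ (with $y$ on the cheaper side, if it is present) and merging the clusters of $U$ and $V$. The location $y$ takes part in at most one of the two operations, and again it can at most halve the saving or double the cost. We obtain a partition into $k$ groups that is cheaper than $Y$, a contradiction.
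\qed\end{proof}

Thus $A$ lies in one cluster of $Y$. We say that agent $i$ \emph{stays} if she is in this cluster, which then equals $A+y$. Otherwise she \emph{leaves}.

\begin{lemma}\label{l:near}
Suppose that agent $i$ leaves and $d(x_i,y)<D$. Then $x_i$ and $y$ lie strictly on the same side of $A$. Moreover, $Y$ arises from $C$ by moving $i$ to the neighboring cluster $K'$ on that side, and $y$ lies between $K'$ and $A$.
\end{lemma}

\begin{proof}
Since $Y$ is separated, $d(y,A)>D(A)$, so $y$ is outside the range of $A$. By reflection, assume $y<\min A$. If $x_i\ge\min A$, then $d(x_i,y)>D(A)+(x_i-\min A)\ge D$. Hence $x_i<\min A$. As $d(x_i,y)<D$, the report does not change the order of the agents. By Lemma~\ref{l:nosplit}, it remains to show that $i$ is not a singleton in $Y$.

Suppose that she is, and let $K=(u,v]$. Then $Y$ is also a clustering of $\vec x$, with cuts at $u$ and $u+1$, and it has the same cost on $\vec x$ as on $\vec y$. The cost of $C$ changes by at most $d(x_i,y)$ from $\vec x$ to $\vec y$, so $e(Y)\le d(x_i,y)<D$.

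By \eqref{eq:end} and Lemma~\ref{l:loss}, $L(Y)\ge5\ell(K)$. We also have $L(Y)\ge4r(K)$. Indeed, if $v$ is not a cut of $Y$, then $L(Y)\ge g_v\ge4r(K)$ by Lemma~\ref{l:reach}. If it is a cut, then moving the cut $u+1$ to $v-1$ preserves the loss and makes the gain at least $r(K)$, so Lemma~\ref{l:loss} applies. Hence
$D\le\ell(K)+r(K)\le(\frac15+\frac14)L(Y)\le\frac45L(Y)\le e(Y)$, a contradiction.
\qed\end{proof}

\subsection{Strategyproofness and Approximation Ratio}

\begin{theorem}\label{thm:rightmost}
On every $5$-stable instance that it accepts, \rightm\ is strategyproof and has approximation ratio at most $\max\{1,(n-2)/2\}$.
\end{theorem}

\begin{proof}
In a cluster of size $s$, the $t$-th gap is crossed by $t$ agents if $t\le s-2$, and by one agent if $t=s-1$. This is at most $\max\{1,(s-2)/2\}$ times its optimal load $\min\{t,s-t\}$, which gives the ratio.

Let $p$ be the second rightmost location of $K$. Suppose that the lie produces a facility $f$ with $d(x_i,f)<d(x_i,p)\le D$. Then $f$ is placed at a member of $A$ or at $y$. If agent $i$ stays, this contradicts the order statistic rule. So she leaves.

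If $f$ is placed at a member of $A$, it is at one of the two rightmost members. If $x_i<p$, this gives $f\ge p$. If $x_i>p$, then $p=\max A\ge f$. In neither case is $f$ closer to $x_i$ than $p$.

So $f$ is placed at $y$, and Lemma~\ref{l:near} applies. The location $y$ is both an end of the cluster $K'+y$ and its second rightmost location. Thus $K'$ is a singleton $\{z\}$ to the right of $K$, and $x_i>\max A=p$. Let $\delta=x_i-p\le r(K)$. Lemma~\ref{l:reach} gives $z-x_i\ge4\delta$. Since $d(x_i,y)<\delta$, the cluster $\{y,z\}$ has diameter greater than $3\delta$ and is within $2\delta$ of $p$. So $Y$ is not separated, a contradiction.
\qed\end{proof}

\section{The Randomized Mechanism on $5$-Stable Instances}
\label{s:random}

\rand\ computes an optimal clustering and refuses if it is not $\frac85$-separated. Otherwise it opens a facility at a uniformly random agent of each cluster, independently.

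\begin{theorem}\label{thm:random}
On every $5$-stable instance that it accepts, \rand\ is strategyproof in expectation and has approximation ratio at most $2$.
\end{theorem}

\begin{proof}
In a cluster of size $s$, the expected number of agents crossing the $t$-th gap is $2t(s-t)/s\le2\min\{t,s-t\}$, which gives the ratio.

Let $q=|A|$ and $S=\sum_{a\in A}d(x_i,a)$. The truthful expected cost of agent $i$ is $S/(q+1)$. If she stays, each $a\in A$ is still chosen with probability $1/(q+1)$, and she then pays $d(x_i,a)$, so she does not profit. Suppose that she leaves and $d(x_i,y)\ge D$. If a member of $A$ is chosen, it is uniform in $A$, and all other facilities are at distance at least $D$ from $x_i$. So her expected cost is at least $S/q$.

There remains the situation of Lemma~\ref{l:near}. By reflection and translation, let $x_i=0$, $\min A=\delta>0$, $\max A=D$ and $y=-\tau$, where $\tau<D$. The left neighbor $K'$ of $K$ has $h$ agents. The right median of $K$ is at $\ell:=\ell(K)\ge\delta$, and the left median of $K'$ is at $\ell-\Delta$, where $\Delta\ge6\ell$ by Lemma~\ref{l:reach}. The clusters $K'+y$ and $A$ of $Y$ pass the test, so
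\[
\tau+\delta>\tfrac85(\Delta-\ell-\tau)\qquad\text{and}\qquad\tau+\delta>\tfrac85(D-\delta).
\]
The first inequality gives $\tau+\ell>\frac8{13}\Delta$. Hence $\tau-\ell>(\frac8{13}-\frac13)\Delta>\Delta/5$, and in particular $\tau>2\delta$. The second then gives $D-\tau<\frac{13}8\delta-\frac38\tau<\delta$.

Let $j\ge1$ be the number of agents of $A$ to the right of $\tau$. Let $P$ arise from $C$ by moving the cut between $K'$ and $K$ to just before these $j$ agents. Its loss is at most $m(K',K)$, which is at most $h\Delta$, as we see by serving $K'$ from $\ell$. Its gain is at least the saving from splitting these agents off $K$, which is at least $j(\tau-\ell)>j\Delta/5$, as we see by serving them from $\tau$. So $j<h$ by Lemma~\ref{l:loss}.

The location $y$ is chosen with probability $1/(h+1)$, independently of the choice in $A$. The expected cost of agent $i$ is therefore
\[
\frac1q\Big(S-\frac1{h+1}\sum_{a\in A}(a-\tau)^+\Big)\ \ge\ \frac1q\Big(S-\frac{j\,(D-\tau)}{h+1}\Big)\ \ge\ \frac{S-\delta}q\ \ge\ \frac S{q+1},
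\]
where the last step uses $S\ge(q-1)\delta+D>(q+1)\delta$.
\qed\end{proof}

\section{Stability and the Separation Test}
\label{s:example}

This section is not used in the proofs above. It explains why the theorems refer to accepted instances.

\begin{proposition}\label{pr:example}
For every $\gamma\ge1$, some $\gamma$-stable instance without singleton clusters is refused by all three mechanisms. Moreover, if the test of \rightm\ or \rand\ is replaced by any test that accepts all $\gamma$-stable instances, the mechanism is manipulable on a $\gamma$-stable instance.
\end{proposition}

\begin{proof}
Let $k=2$ and $\eps=1/(4\gamma)$, and take integers $N\ge M>7\gamma$. For $j\in\{1,2\}$, the instance $I(j,N)$ has $M$ agents at $0$, $j$ agents at $\eps$, $N$ agents at $1$, and two agents at $3$. Let $C$ have its inner cut between $\eps$ and $1$, and let $P$ have its inner cut at any other index $s$. If $s\le n-4$, then $L(P)\ge1-\eps$ and $G(P)\le2\eps$. If $s\ge n-3$, then $L(P)\ge(M-1)(1-\eps)$ and $G(P)\le4+2\eps$. In both cases $L(P)>\gamma G(P)$. In any $\gamma$-perturbation, $P$ costs at least $L(P)/\gamma-G(P)$ more than $C$, so $I(j,N)$ is $\gamma$-stable. Its clusters are at distance less than $1$, and the second has diameter $2$. So it is refused.

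In $I(1,N+1)$, an agent at $1$ can report $\eps$ and produce $I(2,N)$. Suppose that both instances are accepted. Under \rightm, her cost drops from $1$ to $1-\eps$. Under \rand, it changes from $\frac2{N+3}\big(1-\frac\eps{M+1}\big)$ to $\frac2{N+2}\big(1-\frac{2\eps}{M+2}\big)$, which is smaller for large $N$.
\qed\end{proof}

The step of~\cite{FP21} that fails is the assertion that Definition~\ref{def:stable} implies \emph{$\gamma$-center proximity}: each agent is more than $\gamma$ times as far from any other optimal center as from her own. An agent at $3$ violates it in the example, because a perturbation that preserves the order can never bring her closer to the first center than to the second.

Whenever center proximity does hold, the separation test is passed, as shown in~\cite{ACM20,FP21}. Indeed, if two centers are at distance $\Delta$, each of their clusters extends less than $\Delta/(\gamma+1)$ towards the other center and less than $\Delta/(\gamma-1)$ away from it. The diameters are then less than $\frac{2\gamma}{\gamma^2-1}\Delta$, and the distance between the clusters is more than $\frac{\gamma-1}{\gamma+1}\Delta$. So $C$ is $\frac{(\gamma-1)^2}{2\gamma}$-separated, and this factor equals $1$ for $\gamma=2+\sqrt3$ and $\frac85$ for $\gamma=5$.

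In particular, consider an instance whose unique optimal clustering survives every metric that shrinks pairwise distances by factors of at most $\gamma$. It satisfies Definition~\ref{def:stable}, and it has $\gamma$-center proximity by \cite[Theorem~3.1]{AMM17}. For such instances, Theorems~\ref{thm:optimal}, \ref{thm:rightmost} and~\ref{thm:random} hold with no separation hypothesis.

\end{document}
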